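\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\frm}[1]{\mathsf{#1}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\seq}[1]{(#1)_{n\in\nat}}

\title{A Short Proof of Undecidability for\\ Recurrence Sequences with Two Dominant Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\seq{u_n}$ be an integer linear recurrence sequence with exactly two dominant roots, both simple, whose quotient is not a root of unity.
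Karimov, Nieuwveld and Ouaknine proved that $\langle\nat;<,n\mapsto\max\{0,u_n\}\rangle$ and $\langle\nat;+,\{u_n : n\in\nat\}\cap\nat\rangle$ simulate counter machines, so that their first-order theories are undecidable.
We give a short proof of the whole theorem.
Both halves are read off from one fact: if $\rho$ is the modulus of the dominant roots, then a window $[X,\rho X]$ can be placed so that the terms inside it form any prescribed finite pattern.
This fact follows from an induction on the circle and a density count.
Baker's theorem enters once, through the bound $|u_n|\ge\rho^{n/2}$, and is not needed for the first structure.
\end{abstract}

\section{Introduction}

Presburger's decision procedure for addition~\cite{Presburger} and G\"odel's incompleteness theorem for addition with multiplication~\cite{Godel} date from the same few years, and the ground between them has been studied ever since.
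One way to explore it is to start from a decidable structure, adjoin a sequence of integers as a function or as a set of values, and ask whether decidability survives.
For an integer sequence $\seq{u_n}$, put
\[
u(n)=\max\{0,u_n\}\qquad\text{and}\qquad U=\{u_n : n\in\nat\}\cap\nat .
\]

\begin{problem}\label{problem}
Let $\seq{u_n}$ be an integer linear recurrence sequence (LRS).
Do $\langle\nat;0,1,<,u\rangle$ and $\langle\nat;0,1,<,+,U\rangle$ have decidable first-order theories?
\end{problem}

Karimov, Nieuwveld and Ouaknine~\cite{KNO} gave a negative answer for a large class of oscillating LRS.
The purpose of this paper is to simplify the proof of their theorem.

\subsection{State of the art for Problem~\ref{problem}}

The classical positive answers concern sequences that grow regularly, such as $2^n$ and the Fibonacci numbers.
They come from automata~\cite{Buchi} and from Sem\"enov's quantifier elimination~\cite{Semenov80,Semenov84}.
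Negative answers for expansions of Presburger arithmetic were traditionally obtained by defining multiplication, as in~\cite{Villemaire}.
Hieronymi and Schulz~\cite{HS} found another route for addition with the powers of $2$ and of $3$.
They used nested intervals to locate every finite word in that structure, and then expressed that some word is a halting computation.

Nieuwveld and Ouaknine~\cite{NO} applied nested intervals and Baker's theorem to LRS with two dominant roots, and showed that the monadic second-order theory of $\langle\nat;<,U\rangle$ is decidable.
The paper~\cite{KNO} builds on both works.
It turns the method of~\cite{HS} into a general criterion, called simulation of counter machines, and verifies the criterion for these LRS.
Nieuwveld~\cite{Primes} has since verified it for addition with the primes.
We know of no proof of the theorem on LRS other than the one in~\cite{KNO}.

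\subsection{Our approach to Problem~\ref{problem}}

We keep the logical framework of~\cite{KNO} and reprove the parts that we need, so no result of that paper is assumed.

\paragraph*{Simulation of counter machines}
A structure $\Mb$ with domain $\nat$ \emph{simulates counter machines} if, for some $l\ge1$, there are maps $\Seq,\Rep\colon\nat^l\to\nat^*$ with three properties.
First, $\Seq$ is onto.
Second, for each $\bx$ the lists $\Seq(\bx)=(t_1,\dots,t_N)$ and $\Rep(\bx)=(r_1,\dots,r_N)$ have the same length, and the $r_i$ are distinct.
Third, the following relations are first-order definable in $\Mb$, the formula for $\frm{cnst}_k$ being computable from $k\in\nat$:
\begin{align*}
\frm{rep}(\bx,y)&:\quad y=r_i\text{ for some }i;\\
\frm{cnst}_k(\bx,y)&:\quad y=r_i\text{ for some $i$ with }t_i=k;\\
\frm{succ}(\bx,y,z)&:\quad (y,z)=(r_i,r_{i+1})\text{ for some }i;\\
\frm{inc}(\bx,y,z)&:\quad (y,z)=(r_i,r_j)\text{ for some $i,j$ with }t_j=t_i+1;\\
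\frm{eq}(\bx,y,z)&:\quad (y,z)=(r_i,r_j)\text{ for some $i,j$ with }t_j=t_i.
\end{align*}
In~\cite{KNO} the $r_i$ may be tuples. Single numbers, which are a special case, suffice here.

\begin{theorem}[{\cite[Theorem~2]{KNO}}; proved in Section~\ref{sec:logic}]\label{thm:sim}
If $\Mb$ simulates counter machines, then its first-order theory is undecidable.
\end{theorem}

We handle both structures of Problem~\ref{problem} with one encoding.
It is the permutation encoding of~\cite[Lemma~4 and Section~8]{KNO}, stated for a definable family of functions.

\begin{definition}\label{def:perm}
An expansion $\Mb$ of $\langle\nat;<\rangle$ \emph{defines all permutations} if it has a formula $\psi(\bx,y,z)$ such that:
\begin{enumerate}
\item for each $\bx$, the pairs $(y,z)$ satisfying $\psi(\bx,y,z)$ form the graph of a function $h_\bx$ whose domain $B_\bx\subseteq\nat$ is finite;
\item for each $k\ge1$ and each permutation $\sigma$ of $\{1,\dots,k\}$ there is $\bx$ such that $B_\bx$ has exactly $k$ elements $b_1<\dots<b_k$, and $h_\bx(b_i)<h_\bx(b_j)\Leftrightarrow\sigma(i)<\sigma(j)$ for all $i,j$.
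\end{enumerate}
\end{definition}

\begin{lemma}[Proved in Section~\ref{sec:logic}]\label{lem:perm}
A structure that defines all permutations simulates counter machines.
\end{lemma}

\subsection{Results for LRS}

From now on $\seq{u_n}$ is an integer LRS with the following property:
\begin{equation}\label{hyp}
\begin{gathered}
\text{it has exactly two dominant roots, both are simple,}\\
\text{and their quotient is not a root of unity.}
\end{gathered}\tag{$\maltese$}
\end{equation}
Nothing is assumed about the other roots.
We write $\rho$ for the modulus of the dominant roots; Section~\ref{sec:lrs} shows that $\rho>1$.
The theorem to be proved is the main result of~\cite{KNO}.

\begin{theorem}[{\cite[Theorem~7]{KNO}}]\label{thm:main}
Under \eqref{hyp}, both $\langle\nat;0,1,<,u\rangle$ and $\langle\nat;0,1,<,+,U\rangle$ simulate counter machines, and both have undecidable first-order theories.
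\end{theorem}

We derive it in Sections~\ref{sec:function} and~\ref{sec:predicate} from a single number-theoretic statement.

\begin{theorem}[Proved in Section~\ref{sec:window}]\label{thm:window}
Assume \eqref{hyp}, and let $W_1,\dots,W_\ell$ be non-empty open subintervals of $W=[1,\rho]$, where $\ell\ge1$.
There are arbitrarily large real numbers $X$ for which some indices $m_1<\dots<m_\ell$ satisfy
\[
u_{m_j}/X\in W_j\quad(1\le j\le\ell),\qquad u_m/X\notin W\quad\text{for every other }m\in\nat .
\]
\end{theorem}

The proof in~\cite{KNO} goes through two separate theorems on the ratios $u_{n+d}/u_n$.
It needs upper and lower estimates for the arcs on which such a ratio is prescribed.
It also uses Baker's theorem at five points: to bound terms from below, to separate terms from one another (through~\cite{MST}), to separate arcs, to bound the offsets $d$ that can interfere, and to bound the time a rotation takes to enter an arc.
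Three changes remove most of this work.
\begin{itemize}
\item We divide by a constant multiple of $\rho^n$ instead of by $u_n$, and take $[1,\rho]$ as the window. The arcs are then rotated slices of one half-circle, and their lengths telescope.
\item Our induction maintains only that a certain set has positive measure. For this, the irrationality of the rotation separates the arcs well enough.
\item Terms with a distant index are excluded by counting. Each term lies in at most two of the windows we consider, and few terms are unusually small.
\end{itemize}
Two devices in the induction are due to Hieronymi and Schulz~\cite[Section~2]{HS}.
One is to take the first arc that falls between two uncovered points.
The other is to deal with the next few arcs by irrationality and with the rest by a geometric series.

\section{Preliminaries}

We write $\torus=\rel/2\pi\intg$ for the circle and $|E|$ for the Lebesgue measure of $E\subseteq\torus$, so that $|\torus|=2\pi$.

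\subsection{The theorems of Weyl and Baker}

\begin{theorem}[Weyl~\cite{Weyl}]\label{thm:weyl}
Let $\theta,\varphi\in\rel$ with $\theta/\pi$ irrational, and let $F\subseteq\torus$ be a finite union of arcs.
Then $\{n\in\nat : n\theta+\varphi\in F\}$ has natural density $|F|/(2\pi)$.
\end{theorem}

\begin{theorem}[Baker; see {\cite[Chapter~B]{ST}} or~\cite{Matveev}]\label{thm:baker}
For non-zero algebraic numbers $\alpha,\beta$ there is $C>0$ such that $|\beta\alpha^m-1|>m^{-C}$ for every integer $m\ge2$ with $\beta\alpha^m\ne1$.
\end{theorem}

\subsection{Consequences of \texorpdfstring{\eqref{hyp}}{the hypothesis}}\label{sec:lrs}

An integer LRS satisfies a relation $u_{n+s}=a_1u_{n+s-1}+\dots+a_su_n$ with $a_i\in\intg$ and $a_s\neq0$.
Its roots are those of $x^s-a_1x^{s-1}-\dots-a_s$ for the shortest such relation, and the roots of largest modulus are called \emph{dominant}.

Two real dominant roots would have quotient $-1$.
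So under \eqref{hyp} the dominant roots are $\lambda=\rho e^{i\theta}$ and $\overline\lambda$, with $\theta/\pi$ irrational.
The usual closed form of an LRS~\cite{EPSW} gives
\[
u_m=a\lambda^m+\overline a\,\overline\lambda^m+O(\tau^m)
\]
with $0<\tau<\rho$ and $a\ne0$ algebraic.
Setting $A=2|a|$ and $x_m=m\theta+\arg a\in\torus$, we obtain
\begin{equation}\label{eq:asymp}
u_m=A\rho^m\bigl(\cos x_m+o(1)\bigr)\qquad(m\to\infty).
\end{equation}
By Theorem~\ref{thm:weyl}, the numbers $u_m/\rho^m$ are dense in $[-A,A]$.
If $\rho\le1$, each of them would be $0$ or have modulus at least $1$.
Hence $\rho>1$.

Next, $|a\lambda^m+\overline a\,\overline\lambda^m|=|a|\rho^m|\beta\alpha^m-1|$ for $\alpha=\lambda/\overline\lambda$ and $\beta=-a/\overline a$.
This vanishes for at most one $m$, since $\alpha$ is not a root of unity.
Theorem~\ref{thm:baker} therefore gives $|u_m|\ge|a|\rho^mm^{-C}-O(\tau^m)$, a classical estimate~\cite{Mignotte}.
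We retain only that
\begin{equation}\label{eq:growth}
|u_m|\ge\rho^{m/2}\quad\text{for all large }m.
\end{equation}
The rest of the paper uses nothing about the sequence beyond \eqref{eq:asymp} and \eqref{eq:growth}.

\section{Undecidability via definable permutations}\label{sec:logic}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Consider a two-counter machine with instructions $1,\dots,H$, of which only $H$ halts.
Every other instruction either increments a counter, or tests a counter and decrements it if possible; it then jumps to an instruction determined by the outcome.
We let the counters range over the positive integers, and start from the configuration $(1,1,1)$.
Whether such a machine halts is undecidable~\cite{Minsky}.

Write a configuration $(q,c_1,c_2)$ as the block $(0,q,c_1,c_2)$.
Let $\Phi$ say that there is $\bx$ such that, in $\Seq(\bx)$,
\begin{enumerate}
\item the block $(0,1,1,1)$ occurs, and
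\item each occurrence of the block of a non-halting configuration is immediately followed by the block of the next configuration.
\end{enumerate}
Consecutive positions are described by $\frm{succ}$.
After a finite case distinction on $q$ and on which counters equal $1$, a step of the machine is described by $\frm{cnst}_k$, $\frm{inc}$ and $\frm{eq}$.
So $\Phi$ is a first-order sentence, computable from the machine.

If the machine halts, the concatenated blocks of its run satisfy both conditions, because $0$ occurs only at the start of a block.
As $\Seq$ is onto, $\Phi$ holds.
Conversely, the two conditions force the whole run to appear in the finite list $\Seq(\bx)$, so the machine halts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
We use the parameters $(\bx,w)$, where $w\in\nat$.
The elements of $B_\bx$ below $w$ serve as a ruler for measuring the others.
Let $\Rep(\bx,w)$ list the elements $y\ge w$ of $B_\bx$ in increasing order.
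For such $y$ put
\[
L(y)=\{b\in B_\bx : b<w\text{ and }h_\bx(b)<h_\bx(y)\},
\]
and let $\Seq(\bx,w)$ list the cardinalities of the sets $L(y)$ in the same order.

The relations $\frm{rep}$, $\frm{succ}$ and $b\in L(y)$ are definable from $\psi$ and $<$.
Any two of the sets $L(y)$ are comparable under inclusion.
Hence, for $y$ and $z$ satisfying $\frm{rep}$, we may define $\frm{cnst}_k$ by ``$L(y)$ has exactly $k$ elements'', $\frm{inc}$ by ``$L(z)\setminus L(y)$ has exactly one element'', and $\frm{eq}$ by ``$L(y)=L(z)$''.

It remains to see that $\Seq$ is onto.
A large $w$ gives the empty list.
Given $(t_1,\dots,t_N)$ with $N\geq1$, let $R=\max_i t_i$.
As in~\cite{Primes}, we break ties by adding small fractions: the numbers
\[
1,\ 2,\ \dots,\ R,\quad t_1+\tfrac12,\ t_2+\tfrac13,\ \dots,\ t_N+\tfrac1{N+1}
\]
are distinct.
Let $\sigma(i)$ be the rank of the $i$th of them.
Take $\bx$ and $b_1<\dots<b_{R+N}$ for $\sigma$ as in Definition~\ref{def:perm}, and put $w=b_{R+1}$.
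Then $L(b_{R+i})=\{b_j : 1\le j\le t_i\}$, so $\Seq(\bx,w)=(t_1,\dots,t_N)$.
\end{proof}

To prove Theorem~\ref{thm:main}, it is now enough to show that both structures define all permutations.

\section{The first-order theory of \texorpdfstring{$\langle\nat;0,1,<,u\rangle$}{(N;0,1,<,u)}}\label{sec:function}

Here the permutation is carried by the values in a window, read in order of index.
Take $\bx=(c,c',e)$ and
\[
\psi(\bx,y,z):\qquad y\le e\ \land\ z=u(y)\ \land\ c\le z\le c'.
\]
This defines a restriction of $u$ to a finite set.

Given a permutation $\sigma$ of $\{1,\dots,k\}$, choose disjoint non-empty open intervals $V_1,\dots,V_k\subseteq W$, numbered from left to right.
Apply Theorem~\ref{thm:window} with $W_j=V_{\sigma(j)}$ to obtain $X>0$ and $m_1<\dots<m_k$.
Set $\bx=(\lceil X\rceil,\lfloor\rho X\rfloor,m_k)$.
Then $c\le u(m)\le c'$ is equivalent to $u_m/X\in W$, so $B_\bx=\{m_1,\dots,m_k\}$.
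Moreover, $u(m_i)<u(m_j)$ exactly when $\sigma(i)<\sigma(j)$.
Thus the structure defines all permutations.

\section{The first-order theory of \texorpdfstring{$\langle\nat;0,1,<,+,U\rangle$}{(N;0,1,<,+,U)}}\label{sec:predicate}

Here the permutation is carried by the gaps between the values in a window.
(Gaps are also used in~\cite{KNO}, and~\cite{Primes} notes that permutations of consecutive gaps are enough.)
Take $\bx=(c,c')$ and
\[
\psi(\bx,y,z):\qquad c\le y<y+z\le c'\ \land\ y\in U\ \land\ y+z\in U\ \land\ \forall t\,(y<t<y+z\Rightarrow t\notin U).
\]
So $h_\bx$ sends each element of $U\cap[c,c']$, except the largest, to its distance from the next one.

Given a permutation $\sigma$ of $\{1,\dots,k\}$, put
\[
s_j=1+\eta\bigl(\sigma(1)+\dots+\sigma(j)\bigr),\qquad W_j=(s_j,\,s_j+\eta/2)\qquad(0\le j\le k),
\]
with $\eta>0$ so small that these intervals lie in $W$.
Apply Theorem~\ref{thm:window} to $W_0,\dots,W_k$ to obtain $X>0$ and $m_0<\dots<m_k$.
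Then
\[
\Bigl|\frac{u_{m_j}-u_{m_{j-1}}}{\eta X}-\sigma(j)\Bigr|<\frac12\qquad(1\le j\le k).
\]
For $\bx=(\lceil X\rceil,\lfloor\rho X\rfloor)$, the set $U\cap[c,c']$ therefore consists of $u_{m_0}<\dots<u_{m_k}$, and its $k$ successive gaps are ordered like $\sigma(1),\dots,\sigma(k)$.
Thus this structure also defines all permutations, and Theorem~\ref{thm:main} is reduced to Theorem~\ref{thm:window}.

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

Put $X_n=A\rho^n$, and for $d\in\nat$ define $f_d\colon\torus\to\rel$ by $f_d(x)=\rho^d\cos(x+d\theta)$.
By \eqref{eq:asymp}, for each fixed $d$,
\begin{equation}\label{eq:limit}
u_{n+d}/X_n=f_d(x_n)+o(1)\qquad(n\to\infty).
\end{equation}
We first find the required pattern among the numbers $f_0(x),f_1(x),\dots$, and then return to the sequence.

Let $J_d=f_d^{-1}(W)$.
Rotation by $d\theta$ takes $J_d$ to $\{y\in\torus : \rho^{-d}\le\cos y\le\rho^{1-d}\}$.
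So $J_0$ is a point, and for $d\ge1$ the set $J_d$ is the union of two closed arcs, each of which $f_d$ maps onto $W$.
The rotated sets overlap only in endpoints.
Hence, for every $D\in\nat$,
\begin{equation}\label{eq:tail}
\sum_{d>D}|J_d|=\bigl|\{y\in\torus : 0<\cos y\le\rho^{-D}\}\bigr|=2\arcsin(\rho^{-D})\le\pi\rho^{-D}.
\end{equation}

Given $W_1,\dots,W_\ell$ and natural numbers $d_1<\dots<d_\ell$, let $O_d=W_j$ if $d=d_j$, and let $O_d=\rel\setminus W$ for all other $d$.
Define
\[
G_D=\{x\in\torus : f_d(x)\in O_d\text{ for }0\le d\le D\},\qquad G=\bigcap_{D\in\nat}G_D .
\]
Each $G_D$ is open, and $G$ is the set of points that display exactly the required pattern.

\begin{lemma}\label{lem:circle}
For any $\ell\ge0$ and any non-empty open intervals $W_1,\dots,W_\ell\subseteq W$, the numbers $d_1<\dots<d_\ell$ can be chosen so that $|G|>0$.
\end{lemma}

\begin{proof}
For $\ell=0$, the set $G$ is the complement of $\bigcup_dJ_d$, and $|G|\ge2\pi-\pi$ by \eqref{eq:tail}.

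Now suppose that $d_1,\dots,d_\ell$ have been chosen with $|G|>0$, and let $W_{\ell+1}$ have length $\varepsilon$.
Fix $K\ge1$ with $\pi\rho^{-K}<\varepsilon$.
As $\theta/\pi$ is irrational, we can fix $D\in\nat$, at least as large as every $d_j$, with $2\rho^{-D}<|\sin k\theta|$ for $1\le k\le K$.
Then
\begin{equation}\label{eq:disjoint}
J_d\cap J_{d+k}=\varnothing\qquad(d>D,\ 1\le k\le K),
\end{equation}
because a common point $y$ would give
\[
|\sin k\theta|\le|\cos(y+d\theta)|+|\cos(y+(d+k)\theta)|\le2\rho^{-D}.
\]

The set $G$ is uncountable, while the open set $G_D\supseteq G$ has countably many components.
So $G_D$ contains an arc $[x,x']$ whose endpoints are distinct and lie in $G$.
The points $\arccos(\rho^{-d})-d\theta\in J_d$ with $d>D$ are dense in $\torus$, by Theorem~\ref{thm:weyl} and because $\arccos(\rho^{-d})\to\pi/2$.
Hence there is a least $d>D$ for which $J_d$ meets $[x,x']$.

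Neither $x$ nor $x'$ belongs to $J_d$, so one of the two arcs of $J_d$ lies entirely inside $[x,x']$.
The function $f_d$ maps this arc onto $W$, and $|f_d'|\le\rho^d$.
Therefore the set
\[
I=\{y\in[x,x'] : f_d(y)\in W_{\ell+1}\}\subseteq J_d
\]
has measure at least $\varepsilon\rho^{-d}$.
It is contained in $G_D$.
It misses $J_e$ for $D<e<d$ by the choice of $d$, and for $d<e\le d+K$ by \eqref{eq:disjoint}.
By \eqref{eq:tail}, the sets $J_e$ with $e>d+K$ have total measure at most $\pi\rho^{-d-K}<\varepsilon\rho^{-d}$.
After removing them from $I$, a set of positive measure remains, and all its points display the extended pattern with $d_{\ell+1}=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Take $d_1,\dots,d_\ell$ and $G$ from Lemma~\ref{lem:circle}.
Put $\delta=|G|/(4\pi)$, and fix $D\ge d_\ell$ with $12\rho^{-D}<\delta$.
We show that $X=X_n$ and $m_j=n+d_j$ work for infinitely many $n$, by treating three ranges of indices $m$.

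\medskip\noindent\emph{The range $m<n$.}
By \eqref{eq:asymp}, $|u_m|<X_{m+1}$ for all but finitely many $m$.
So if $n$ is large, then $u_m/X_n<1$ for every $m<n$.

\medskip\noindent\emph{The range $n\le m\le n+D$.}
The open set $G_D\supseteq G$ contains a finite union $F$ of closed arcs with $|F|\ge|G|/2$.
For $d\le D$, the set $f_d(F)$ is a compact subset of the open set $O_d$.
By \eqref{eq:limit}, every large $n$ with $x_n\in F$ therefore satisfies
\[
u_{n+d}/X_n\in O_d\qquad(0\le d\le D).
\]
By Theorem~\ref{thm:weyl}, these $n$ have density at least $\delta$.

\medskip\noindent\emph{The range $m>n+D$.}
Say that $m$ \emph{spoils} $n$ if $m>n+D$ and $X_n\le u_m\le X_{n+1}$.
Each $m$ spoils at most two values of $n$.
Let $N$ be large, and suppose that $m$ spoils some $n\le N$.
Then $u_m\le A\rho^{N+1}$, so $m\le3N$ by \eqref{eq:growth}.
Also $0<u_m/X_m\le\rho^{n+1-m}\le\rho^{-D}$.
By \eqref{eq:asymp}, with a bounded number of exceptional $m$, this forces
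\[
|\cos x_m|\le2\rho^{-D}.
\]
For $0<t\le1$, the set $\{y\in\torus : |\cos y|\le t\}$ has measure $4\arcsin t\le2\pi t$.
So Theorem~\ref{thm:weyl} leaves at most $(2\rho^{-D}+o(1))\cdot3N$ possible values of $m$.
Consequently the spoiled $n$ have upper density at most $12\rho^{-D}$.

\medskip
Since $12\rho^{-D}<\delta$, infinitely many $n$ with $x_n\in F$ are not spoiled.
Every sufficiently large one of them meets the requirements in all three ranges.
\end{proof}

\section{Discussion}

Section~\ref{sec:function} uses Theorem~\ref{thm:window} only for indices $m\le m_\ell$, and these fall in the first two ranges of its proof.
So the result for $\langle\nat;0,1,<,u\rangle$ does not depend on \eqref{eq:growth} or on Baker's theorem.
It holds for every integer sequence of the form $A\rho^n(\cos(n\theta+\varphi)+o(1))$ with $A>0$, $\rho>1$ and $\theta/\pi$ irrational, whether or not the sequence satisfies a recurrence.
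For such a sequence, \eqref{eq:growth} is enough to give the result for $\langle\nat;0,1,<,+,U\rangle$ as well.
We do not know how to treat this second structure without a Diophantine bound of some kind.

The two ratio theorems of~\cite[Theorems~8 and~9]{KNO} also follow from Theorem~\ref{thm:window}, and the constant $\zeta$ in them can be any rational number in $(1,\rho)$.
Given $1<\gamma_j<\delta_j<\zeta$ for $1\le j\le\ell$, take $W_0=(1,1+\eta)$ and $W_j=((1+\eta)\gamma_j,\delta_j)$, with $\eta>0$ so small that these intervals are non-empty and $(1+\eta)\zeta\le\rho$.
We obtain infinitely many tuples $m_0<\dots<m_\ell$ such that $u_{m_0}>0$, each ratio $u_{m_j}/u_{m_0}$ with $j\ge1$ lies in $(\gamma_j,\delta_j)$, and no other term of the sequence lies in $[u_{m_0},\zeta u_{m_0}]$.
This prescribes the terms of that interval in order of index.
When the intervals $(\gamma_j,\delta_j)$ are disjoint and increasing, it also prescribes $\ell+1$ consecutive elements of $U$.

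\begin{thebibliography}{99}

\bibitem{Buchi}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.} 6 (1960), 66--92.

\bibitem{EPSW}
G.~Everest, A.~van der Poorten, I.~Shparlinski and T.~Ward.
\emph{Recurrence Sequences}.
American Mathematical Society, 2003.

\bibitem{Godel}
K.~G\"odel.
\"Uber formal unentscheidbare S\"atze der Principia Mathematica und verwandter Systeme~I.
\emph{Monatsh. Math. Phys.} 38 (1931), 173--198.

\bibitem{HS}
P.~Hieronymi and C.~Schulz.
A strong version of Cobham's theorem.
In \emph{Proc. STOC 2022}. arXiv:2110.11858.

\bibitem{KNO}
T.~Karimov, J.~Nieuwveld and J.~Ouaknine.
Rich sequences and decidability of arithmetic theories.
arXiv:2609.20415, 2026.

\bibitem{Matveev}
E.~M. Matveev.
An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers.~II.
\emph{Izv. Math.} 64 (2000), 1217--1269.

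\bibitem{Mignotte}
M.~Mignotte.
A note on linear recursive sequences.
\emph{J. Austral. Math. Soc. Ser.~A} 20 (1975), 242--244.

\bibitem{MST}
M.~Mignotte, T.~N. Shorey and R.~Tijdeman.
The distance between terms of an algebraic recurrence sequence.
\emph{J. Reine Angew. Math.} 349 (1984), 63--76.

\bibitem{Minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Primes}
J.~Nieuwveld.
On Presburger arithmetic expanded with prime numbers.
arXiv:2611.32977, 2026.

\bibitem{NO}
J.~Nieuwveld and J.~Ouaknine.
On expansions of monadic second-order logic with dynamical predicates.
In \emph{Proc. MFCS 2025}. arXiv:2507.16581.

\bibitem{Presburger}
M.~Presburger.
\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt.
In \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves}, Warsaw, 1929, 92--101.

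\bibitem{Semenov80}
A.~L. Sem\"enov.
On certain extensions of the arithmetic of addition of natural numbers.
\emph{Math. USSR Izv.} 15 (1980), 401--418.

\bibitem{Semenov84}
A.~L. Sem\"enov.
Logical theories of one-place functions on the set of natural numbers.
\emph{Math. USSR Izv.} 22 (1984), 587--618.

\bibitem{ST}
T.~N. Shorey and R.~Tijdeman.
\emph{Exponential Diophantine Equations}.
Cambridge University Press, 1986.

\bibitem{Villemaire}
R.~Villemaire.
The theory of $\langle\nat,+,V_k,V_l\rangle$ is undecidable.
\emph{Theoret. Comput. Sci.} 106 (1992), 337--349.

\bibitem{Weyl}
H.~Weyl.
\"Uber die Gleichverteilung von Zahlen mod.\ Eins.
\emph{Math. Ann.} 77 (1916), 313--352.

\end{thebibliography}

\end{document}
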